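# Bruhat intervals inscribed in large spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** A good embedding of a Bruhat interval places its elements on a sphere so that every rank 2 subgraph is planar. Ellenberg, Libedinsky, Plaza, Simental and Williamson suggested that the largest dimension of such an embedding might be the Kazhdan–Lusztig $d$-invariant. We prove this for every interval in every Coxeter group. We also show that every nondegenerate good embedding, whether or not it comes from geometry, determines $d$ by linear algebra and deforms to an embedding of dimension $d$. For symmetric groups, this identifies the largest embedding dimension with the number of frozen variables of the open Richardson variety.

## 1. Introduction

Let $[x,y]$ be a Bruhat interval in a Coxeter group $W$. A *rank 2 subgraph* is the intersection of $[x,y]$ with a coset of a subgroup generated by two distinct reflections. An injective map from $[x,y]$ to a sphere in Euclidean space is a *good embedding* if it sends each rank 2 subgraph into a plane. Its *dimension* is that of the affine span of its image. This notion is due to Hone, Klein and Williamson; see [ELPSW, §3.5]. How large can the dimension be?

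For $W=S_n$, the geometric embedding $w\mapsto w\rho$ has dimension at most $n-1$. The hypercubes of [ELPSW] show that dimensions of order $n\log n$ also occur. That paper proposes, and leaves open, that the answer is always the integer $d_{x,y}$ defined by
$$R_{x,y}(q)=q^{\ell}-d_{x,y}\,q^{\ell-1}+\cdots,\qquad \ell=\ell(y)-\ell(x).$$
Our main theorem confirms this, with no restriction on $W$.

**Theorem 1.1.** *For every Bruhat interval $[x,y]$ in every Coxeter group, the largest dimension of a good embedding is $d_{x,y}$.*

Every injective map to a circle is good, so a statement about arbitrary embeddings needs some hypothesis. Call a good embedding *nondegenerate* if a subinterval $[u,v]$ of length three has planar image only when $u\to v$ is an edge of the Bruhat graph. Geometric embeddings of finite Coxeter groups are nondegenerate.

**Theorem 1.2.** *Let $\phi$ be a nondegenerate good embedding of $[x,y]$, of any dimension.*

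1. *The real functions on $[x,y]$ that are affine functions of $\phi$ on each rank 2 subgraph form a space of dimension $d_{x,y}+1$.*
2. *The embedding $\phi$ is a limit of nondegenerate good embeddings of dimension $d_{x,y}$.*

Thus the embeddings of dimension $d_{x,y}$ are dense in the whole space of nondegenerate good embeddings. We also show that nondegenerate embeddings exist in every dimension from $3$ to $d_{x,y}$, and that goodness can be tested on intervals of length two.

### 1.1. Background

Braden and MacPherson [BM] compute Kazhdan–Lusztig polynomials from the embedded Bruhat graph. Good embeddings were introduced as a common space in which to compare the geometric embeddings of isomorphic intervals, with the combinatorial invariance conjecture in mind. A proof of that conjecture has since appeared [O]. We do not use it.

The invariant $d_{x,y}$ was studied by Dyer [D3]. Patimo [P] described it by diamond generating sets in finite simply laced type, and Barkley, Gaetz and Lam [BGL] extended the description to all Coxeter groups. The upper bound in Theorem 1.1 follows quickly from their work. What is new there is the construction of an embedding attaining the bound.

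For hypercubes this construction is easy [ELPSW], and Klein [K] has shown that the dyadic hypercubes are the largest possible. Large torus actions on Richardson varieties are studied in [GKS, BGS]. Moment maps for such actions give planar embeddings of high dimension, but do not in general put the vertices on a sphere.

### 1.2. Methodology

We first allow the sphere to be replaced by an arbitrary quadric, possibly degenerate. Lifting an embedding to a higher dimension is then a linear problem. We solve it by propagating values through the maximal chains in lexicographic order. Each increasing path with $\ell-2$ edges imposes one equation, and there are no further obstructions.

We then change the quadric. Every edge carries a reflection exchanging its endpoints, and these reflections compose trivially around cycles. They depend only on a hyperplane of the ambient quadratic space. We keep that hyperplane and replace the remaining direction. Repeating this changes the signature until the quadric is a sphere.

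This operation is a form of the Combescure transformation of circular nets. I borrow the language of nets in quadrics from discrete differential geometry [Do, BS].

## 2. Nets on Bruhat intervals

Throughout, $I=[x,y]$ has length $\ell\ge1$, and $d=d_{x,y}$. The case $x=y$ is trivial.

### 2.1. Basic properties

Let $V$ be the geometric representation of $W$, with $\langle\alpha_s,\alpha_s\rangle=1$. Let $\alpha_t$ be the positive root of a reflection $t$. There is an edge $u\to tu$ in the Bruhat graph when $\ell(tu)>\ell(u)$, or equivalently when $u^{-1}\alpha_t$ is positive. The *length* $\ell(tu)-\ell(u)$ of an edge is odd.

An interval of length two has four elements, and we call it a *diamond*. Two maximal chains differ by a *flip* if they differ in exactly one element. A *4-cycle* is a cycle on four distinct vertices, with orientations ignored.

We use the following known results. A *dihedral coset* means a coset of a subgroup generated by two distinct reflections.

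* **(A)** [D1, §3]. Reflections whose roots lie in a common plane belong to a dihedral reflection subgroup. Every 4-cycle lies in a dihedral coset.
* **(B)** [D1, Theorem 1.4]. The directed graph induced on a dihedral coset is isomorphic to the Bruhat graph of a dihedral group. So the coset is divided into levels, with two elements in each level other than the extreme ones. There is an edge $a\to b$ exactly when the level of $b$ exceeds that of $a$ by an odd number.
* **(C)** [D2]; see also [BB, §5.3]. For every reflection order,
$$R_{u,v}(q)=\sum_\gamma (q-1)^{|\gamma|}\,q^{(\ell(v)-\ell(u)-|\gamma|)/2}.$$
The sum is over directed paths from $u$ to $v$ with increasing labels, and $|\gamma|$ is the number of edges.
* **(D)** [P] for $S_n$, and [BGL] in general. There is a set $G$ of $d$ edges in the Bruhat graph of $I$ with the following property. If a set of edges contains $G$, and contains every 4-cycle of which it contains two adjacent edges, then it contains all edges of length one.

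Fact (D) is used only for upper bounds.

Extend the form on $V$ to $V\oplus\mathbb R\xi$ by $\langle\xi,\xi\rangle=0$ and $\langle\xi,\alpha_s\rangle=1$ for all simple reflections $s$. The reflections in the $\alpha_s$ define an action of $W$ on this space. For an edge $u\to tu$ we have
$$u\xi-tu\xi=2\langle\xi,u^{-1}\alpha_t\rangle\,\alpha_t,\tag{1}$$
which is a positive multiple of $\alpha_t$.

Let $h$ be the linear form on $V$ with all $h(\alpha_s)=1$. Choose a linear form $k$ for which the numbers $k(\alpha_t)/h(\alpha_t)$ are distinct. Ordering reflections by these *slopes* gives a reflection order. Draw $w$ in the plane at the point $(h,k)(\xi-w\xi)$. By (1), every edge points to the right and has the slope of its reflection.

We order directed paths with given endpoints by $\prec$, comparing slopes where the paths first diverge. A *descent* of a path is a vertex at which the slope decreases.

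**Lemma 2.1.**

1. *Suppose a path from $u$ to $v$ has at least two edges and is increasing or decreasing. Then the slope of the segment from $u$ to $v$ lies strictly between its first and last slopes.*
2. *If there is a decreasing path with two edges from $u$ to $v$, there is an increasing one. Every increasing such path precedes every decreasing one.*
3. *Every interval has a unique increasing maximal chain. Flipping a maximal chain at a descent gives an earlier chain. In particular, all maximal chains are connected by flips.*
4. *Exactly $\ell-d$ increasing paths from $x$ to $y$ have $\ell-2$ edges.*

*Proof.* The slope of the segment is a weighted mean of the slopes of the edges, which gives (1).

By (C), the number of increasing paths with a given number of edges does not depend on the reflection order. Replacing $k$ by $-k$ and using (1) gives (2).

Comparing the two highest coefficients in (C) gives (4) and the uniqueness in (3). The rest of (3) follows by applying (2) to a diamond. ∎

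The next fact is standard, and we include its short proof.

**Lemma 2.2.** *If $u\to v$ is an edge of length greater than one, there is a directed path with three edges from $u$ to $v$.*

*Proof.* Right multiplication by a simple reflection $s$ takes an edge $a\to b$ with $b\ne as$ to an edge $as\to bs$. We induct on $\ell(v)$. Choose $s$ with $vs<v$, so that $us\to vs$.

If $us>u$, take $u\to us\to vs\to v$. Otherwise induction gives a path $us\to a\to b\to vs$. If $a=u$ or $b=as$, take $u\to b\to vs\to v$. In the remaining case take $u\to as\to bs\to v$. ∎

We now introduce our main object.

**Definition 2.3.** A *net* on $I$ is a real vector space $U$ with a symmetric bilinear form, possibly degenerate, together with spanning vectors $(p_v)_{v\in I}$ such that:

1. $\langle p_u,p_v\rangle=0$ if and only if $u=v$;
2. every diamond is planar.

Here a subset of $I$ is *planar* if its vectors span a space of dimension at most three. The net is *nondegenerate* if a subinterval $[u,v]$ of length three is planar only when $u\to v$ is an edge. The word refers to this condition, and not to the form.

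The Gram determinant of three distinct vertices is nonzero. So their vectors are independent, and the form is nonsingular on their span. In particular, a flip does not change the span of a chain. Hence **the span of a subinterval equals the span of any of its maximal chains**.

Rescaling the $p_v$ individually preserves all these conditions. If the form has signature $(m,1)$, we may write $p_v=(\phi(v),1)$ with $\phi(v)$ a unit vector in $\mathbb R^m$. Such nets therefore correspond to injective maps to a sphere that have dimension $m$ and planar diamonds.

**Lemma 2.4.** *The vectors $p_w=w\xi$ form a nondegenerate net in their span.*

*Proof.* They are isotropic. For $w\ne e$, equation (1) shows that $\xi-w\xi$ is a nonempty positive combination of positive roots. Thus $\langle\xi,w\xi\rangle<0$, which gives condition (1) of the definition. Diamonds are planar by (A).

If an interval $[u,v]$ of length three is planar, the roots along a maximal chain lie in a plane. By (A), the product of their three reflections is a reflection. So $u\to v$ is an edge. ∎

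We call this the *Coxeter net*. When $W$ is finite, it is the net of the geometric embedding.

A *chart* for a net is a linear form $\chi$ on $U$ that is nonzero on every $p_v$. Given a chart, rescale so that $\chi(p_v)=1$, and put
$$B=\ker\chi,\qquad \beta_{uv}=p_u-p_v.$$
The vectors $\beta_{uv}$ of the edges of length one span $B$. For $u\neq v$ we have $\langle\beta_{uv},\beta_{uv}\rangle=-2\langle p_u,p_v\rangle\ne0$. So there is a reflection $r_{uv}$ in $\beta_{uv}$ on any quadratic space $E$ containing $B$. On $U$ it exchanges $p_u$ and $p_v$.

**Lemma 2.5.** *If four distinct vertices $a,b,c,e$ are planar, then $r_{ea}r_{ce}r_{bc}r_{ab}=1$ on every such $E$.*

*Proof.* Let $T$ be this product, and let $F\subset U$ be the span of the four vectors. The form on $F$ is nonsingular, so $\chi|_F=\langle n,\cdot\rangle$ for some $n\in F$.

On $F$, the map $T$ has determinant one and fixes both $p_a$ and $n$. These two vectors span a nonsingular plane, because $\langle p_a,p_a\rangle=0$ and $\langle n,p_a\rangle=1$. Hence $T$ is the identity on $F$.

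For $z$ in any $E$, the vector $Tz-z$ depends only on the linear form $\langle z,\cdot\rangle$ on $F\cap B$. Every such form is represented by an element of $F$. So $Tz=z$. ∎

By Lemmas 2.1(3) and 2.5, there are well-defined isometries $g_v$ of $E$ with
$$g_x=1,\qquad g_v=r_{uv}\,g_u\quad\text{for every edge }u\to v\text{ of length one}.\tag{2}$$

**Proposition 2.6.** *In any net, every 4-cycle and every rank 2 subgraph is planar. In particular, an injective map to a sphere is good if and only if its diamonds are planar.*

*Proof.* Fix a chart, and take $E$ nonsingular and containing $U$. Call an edge $u\to v$ *flat* if $g_v=r_{uv}g_u$.

A 4-cycle of flat edges is planar. Indeed, it gives a relation $r_1r_2=r_3r_4$, where each side involves two adjacent edges. The image of $r_1r_2-1$ is the plane spanned by the two corresponding vectors $\beta$. So the two planes agree.

We show by induction on length that every edge is flat. Let $u\to v$ have length greater than one. By Lemma 2.2 and (A), it lies in a dihedral coset together with a path of three shorter edges. Let $Z$ consist of $u$, $v$ and all elements of the coset at intermediate levels. By (B), $Z\subset[u,v]$, and its graph is complete bipartite with at least three vertices on each side. All its edges other than $u\to v$ are flat by induction, so every 4-cycle in $Z$ avoiding $u\to v$ is planar.

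Choose $a_1,a_2\ne v$ on the side of $v$, and $b_1,b_2\ne u$ on the side of $u$. The cycles $(u,a_1,z,a_2)$ put the whole side of $u$ in the span of $u,a_1,a_2$. The cycles $(a_1,b_1,z',b_2)$ then put the other side in the same span. So $Z$ is planar, and Lemma 2.5 shows that $u\to v$ is flat.

Thus all 4-cycles are planar. By (B), a rank 2 subgraph occupies consecutive levels of its coset and contains every element of its intermediate levels. If it has at least four vertices, it is therefore complete bipartite with at least two vertices on each side. Two 4-cycles sharing three vertices have the same span, so the subgraph is planar. ∎

**Corollary 2.7.** *Every net satisfies $\dim U\le d+1$.*

*Proof.* Fix a chart. Let $B_0$ be the span of the vectors $\beta$ of the $d$ edges in (D). By Proposition 2.6, the set of edges with $\beta\in B_0$ has the closure property in (D). It therefore contains all edges of length one, and $B_0=B$. ∎

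### 2.2. Lifting a net

Fix a net $p$. A function on a subset of $I$ is *linear* if it has the form $z\mapsto\lambda(p_z)$ for some $\lambda\in U^*$. Let $L(p)$ be the space of functions on $I$ that are linear on each diamond. It contains $U^*$.

The evaluations at the vertices span $L(p)^*$, and they satisfy the linear relation of each diamond. With the form pulled back along $L(p)^*\to U$, they form a net. We call it the *universal lift* of $p$. It is nondegenerate whenever $p$ is.

**Theorem 2.8.** *If $p$ is a nondegenerate net, then $\dim L(p)=d+1$.*

*Proof.* Corollary 2.7, applied to the universal lift, gives the upper bound. We prove the lower bound in four steps. Below, "chain" means a maximal chain of $I$.

*Step 1: propagation.* Let $c,c'$ be chains differing by a flip. Functions $f_c$ on $c$ and $f_{c'}$ on $c'$ *match* if they agree on $c\cap c'$ and together are linear on the flipped diamond. Each $f_c$ has a unique matching $f_{c'}$.

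Start with a function $f$ on the increasing chain. Define $f_c$ recursively for all other chains, by requiring it to match across the flip at the first descent of $c$. Each $f_c$ depends linearly on $f$.

Call a path from $x$ to $y$ *short* if it has $\ell-2$ edges. Such a path $\gamma$ has one edge of length three, and its other edges have length one. Replace the long edge by the increasing chain between its endpoints, and call the resulting chain $\gamma^+$. Lemma 2.1(1) gives $\gamma^+\prec\gamma$.

The four vertices refining the long edge form a 4-cycle, so they are planar. Hence the condition
$$(*_\gamma)\qquad f_{\gamma^+}\text{ is linear on these four vertices}$$
is a single linear equation in $f$.

Impose $(*_\gamma)$ for the increasing short paths. By Lemma 2.1(4), this leaves a space of dimension at least $(\ell+1)-(\ell-d)=d+1$. For $f$ in this space we prove the following two statements, by one induction along $\prec$ on chains and short paths together.

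* For each chain $c$, the function $f_c$ matches across the flip at every descent of $c$.
* For each short path $\gamma$, the condition $(*_\gamma)$ holds.

Let $J$ be an interval with endpoints on a chain $c$. Write $c^J$ for the chain obtained by replacing the part of $c$ in $J$ with the increasing chain of $J$. One passes from $c$ to $c^J$ by flips at descents inside $J$. This gives the following observation.

**(†)** *Suppose the first statement holds for all chains $\preceq c$. Then $f_c$ and $f_{c^J}$ agree outside the interior of $J$. If one of them is given on $J$ by $\lambda\in U^*$, so is the other.*

*Step 2: chains.* Let $c'$ be the flip of $c$ at its first descent, and $c''$ its flip at another descent.

Suppose the two descents are not adjacent. Then neither diamond contains the vertex moved by the other flip, so the two matching operations commute. By induction, $f_{c'}$ and $f_{c''}$ both match the function on the doubly flipped chain. Hence $f_c$ matches $f_{c''}$.

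Suppose they are adjacent. Then $c$ is decreasing on an interval $J$ of length three. We claim that $f_{c^J}$ is linear on $J$.

If $J$ is not planar, the four vectors of $c^J$ in $J$ are independent, and the claim is automatic. If $J$ is planar, nondegeneracy provides an edge between its endpoints. Substituting this edge into $c$ gives a short path $\gamma$ with $\gamma^+=c^J$. Lemma 2.1(1) gives $\gamma\prec c$. So $(*_\gamma)$ holds by induction, and this is the claim.

By (†), the functions $f_{c'}$ and $f_{c''}$ agree outside the interior of $J$ and are given on $J$ by the same $\lambda$. So $f_c$ is also given by $\lambda$ on $J$, and it matches $f_{c''}$.

*Step 3: short paths.* We may assume that $\gamma$ has a descent $u\to w\to v$.

Suppose both of these edges have length one. Flipping at $w$ gives a short path $\gamma'\prec\gamma$ with the same long edge. The chains $\gamma^+$ and $\gamma'^+$ differ by a flip at the descent $w$ of $\gamma^+$. Their functions match by induction, and $w$ is not among the four vertices in $(*_\gamma)$. So $(*_{\gamma'})$ implies $(*_\gamma)$.

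Otherwise $J=[u,v]$ has length four. By Lemma 2.1(2), there is an increasing path with two edges from $u$ to $v$. Substituting any such path into $\gamma$ gives a short path $\gamma'\prec\gamma$, for which $(*_{\gamma'})$ holds. The chains $\gamma^+$ and $\gamma'^+$ all precede $\gamma$, and they have the same replacement $\bar c=(\gamma^+)^J$. By (†), it is enough to show that $f_{\bar c}$ is linear on $J$.

* If $J$ is not planar, the five vectors of $\gamma'^+$ in $J$ span a space of dimension at least four. So their only linear relation is the one among the four vertices refining the long edge. By $(*_{\gamma'})$, the function $f_{\gamma'^+}$ is linear on $J$. By (†), so is $f_{\bar c}$.
* If $J$ is planar, write its increasing chain as $u,z_1,z_2,z_3,v$. Nondegeneracy gives edges $u\to z_3$ and $z_1\to v$. By Lemma 2.1(1), the paths $u\to z_3\to v$ and $u\to z_1\to v$ are increasing. The two resulting short paths both refine to $\bar c$. So $f_{\bar c}$ is linear on $\{u,z_1,z_2,z_3\}$ and on $\{z_1,z_2,z_3,v\}$. The three common vectors span $J$, so $f_{\bar c}$ is linear on $J$.

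This completes the induction.

*Step 4: gluing.* The functions now match across every flip. Any two chains through a vertex $z$ are connected by flips that fix $z$. So the $f_c$ glue to a function on $I$ extending $f$. Every diamond occurs in some flip, so this function lies in $L(p)$. Hence $\dim L(p)\ge d+1$. ∎

### 2.3. A big good embedding

Fix a net $p$ and a chart with kernel $B$. For $\eta\in B^*$, let
$$E_\eta=B\oplus\mathbb R\zeta,\qquad \langle\zeta,\zeta\rangle=0,\qquad \langle\zeta,b\rangle=\eta(b)\quad(b\in B),$$
with the original form on $B$. Using the isometries (2) on $E_\eta$, put
$$p^\eta_v=g_v\zeta.$$
For $\eta_0=\langle p_x,\cdot\rangle|_B$, identifying $\zeta$ with $p_x$ recovers $U$ and the original net.

**Lemma 2.9.** *There is a Zariski open set of $\eta\in B^*$, containing $\eta_0$, for which $p^\eta$ is a net in $E_\eta$. It is nondegenerate whenever $p$ is.*

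*Proof.* The vectors $p_v^\eta$ are isotropic. For $u\ne v$, the pairing $\langle p^\eta_u,p^\eta_v\rangle$ is a polynomial in $\eta$ that is nonzero at $\eta_0$. Take the open set on which none of these polynomials vanishes.

For an edge $u\to v$ of length one, $p^\eta_u-p^\eta_v$ is then a nonzero multiple of $\beta_{uv}$. So the span of a subinterval has dimension one more than the span of its vectors $\beta$. This is the same dimension as for $p$, and all the assertions follow. ∎

**Proposition 2.10.** *If $I$ has a nondegenerate net with $\dim U=m+1$, then it has one of signature $(m,1)$.*

*Proof.* Lemma 2.9 preserves $\dim U$. In applying it, we may choose $\chi$ and then $\eta$ in any prescribed nonempty open sets for the Euclidean topology.

First suppose the radical of $U$ has dimension $j>0$. Choose $\chi$ nonzero on it, so that the radical of $B$ has dimension $j-1$.

If $j\ge2$, choose $\eta$ nonzero on the radical of $B$. The radical of $E_\eta$ then has dimension $j-2$. If $j=1$, choose $\eta=\langle b_0,\cdot\rangle$ with $b_0\in B$ nonisotropic. Then we have an orthogonal decomposition
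$$E_\eta=B\perp\mathbb R(\zeta-b_0),\qquad \langle\zeta-b_0,\zeta-b_0\rangle=-\langle b_0,b_0\rangle,\tag{3}$$
so $E_\eta$ is nonsingular. Repeating, we may assume that $U$ is nonsingular.

Let its signature be $(a,b)$. We have $b\ge1$, since $U$ contains nonzero isotropic vectors. If $b\ge2$, choose $\chi=\langle n,\cdot\rangle$ with $\langle n,n\rangle<0$. Then $B$ has signature $(a,b-1)$, so we can choose $\eta=\langle b_0,\cdot\rangle$ with $\langle b_0,b_0\rangle<0$. By (3), $E_\eta$ has signature $(a+1,b-1)$. Repeat until $b=1$. ∎

*Proof of Theorem 1.1.* A good embedding of dimension $m$ gives a net of dimension $m+1$, because diamonds lie in rank 2 subgraphs by (A). Corollary 2.7 gives $m\le d$.

Conversely, by Lemma 2.4 and Theorem 2.8, the universal lift of the Coxeter net is a nondegenerate net of dimension $d+1$. Proposition 2.10 turns it into one of signature $(d,1)$. By Proposition 2.6, this is a nondegenerate good embedding of dimension $d$. ∎

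## 3. Connections, extensions and applications

### 3.1. Deforming an embedding

*Proof of Theorem 1.2.* Let $\phi$ have dimension $m$, with image in the unit sphere of $\mathbb R^m$. Put $p_v=(\phi(v),1)$.

By Proposition 2.6 applied to the universal lift, every function in $L(p)$ is linear on every rank 2 subgraph. So the space in (1) is $L(p)$, and (1) follows from Theorem 2.8.

For (2), suppose $m<d$. It suffices to approximate $\phi$ by nondegenerate good embeddings of dimension $m+1$, since we can then repeat the argument.

Choose $F\in L(p)$ that is not linear on $I$. The vectors $(\phi(v),F(v),1)$ form a nondegenerate net, for the form that ignores the middle coordinate. Use the last coordinate as the chart. Then $B=\mathbb R^m\oplus\mathbb R\delta$, where $\delta$ spans the radical. Put
$$\eta_\varepsilon(b+t\delta)=\phi(x)\cdot b+\varepsilon t\qquad(b\in\mathbb R^m).$$
At $\varepsilon=0$ this is $\eta_0$. By Lemma 2.9, we obtain a nondegenerate net for all small $\varepsilon$.

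In $E_{\eta_\varepsilon}$, the vector $e=\zeta-\phi(x)$ is orthogonal to $\mathbb R^m$, with $\langle e,e\rangle=-1$ and $\langle e,\delta\rangle=\varepsilon$. Define a map to $\mathbb R^{m+1,1}$ by
$$b\mapsto(b,0,0),\qquad \delta\mapsto(0,\varepsilon,-\varepsilon),\qquad e\mapsto(0,0,1).$$
For $\varepsilon\ne0$ it is an isometric isomorphism. So our nets are good embeddings of dimension $m+1$. As $\varepsilon\to0$, the image of the vertex $v$ tends to $(\phi(v),0,1)$. ∎

### 3.2. Circle patterns

A similar construction lowers the dimension. In particular, every Bruhat interval can be drawn nondegenerately on the ordinary 2-sphere, with each diamond on a circle.

**Proposition 3.1.** *There is a nondegenerate good embedding of $I$ in every dimension $m$ with $3\le m\le d$.*

*Proof.* We have constructed one for $m=d$. Given such a $\phi$ of dimension $m\ge4$, we construct one of dimension $m-1$.

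Choose a point $N$ of the sphere outside the image of $\phi$. Put $n=(N,1)$ and take $\chi=\langle n,\cdot\rangle$. The quotient $\bar B=B/\mathbb Rn$ is Euclidean of dimension $m-1$, and we identify it with the tangent space at $N$. The class of $\beta_{uv}$ is $\sigma(\phi(u))-\sigma(\phi(v))$, where
$$\sigma(a)=\frac{a-N}{N\cdot a-1}.$$

We claim that for generic $N$ the $g_v$ act on $\bar B$ by distinct operators. Fix $u\ne v$ and a simple path from $u$ to $v$ in the Hasse diagram. It expresses $g_vg_u^{-1}$ as a product $r_j\cdots r_1$. Let $N$ approach $\phi(u)$ along a tangent direction $e$. Then $r_1$ tends to the reflection in $e$, while the other factors have limits independent of $e$. The limiting product cannot be the identity for every $e$. Since the product depends rationally on $N$, the claim follows.

Choose $N$ generic, so that also $n$ lies outside the span of every subinterval of length three. This is possible because these spans have dimension at most $4<m+1$.

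For a generic unit vector $b\in\bar B$, the map $v\mapsto g_vb$ is injective. Along each edge of length one it changes by a nonzero multiple of the class of $\beta$. So it has dimension $m-1$ and planar diamonds. A nonplanar interval of length three stays nonplanar, because its vectors $\beta$ remain independent modulo $n$. Proposition 2.6 finishes the proof. ∎

### 3.3. Kazhdan–Lusztig polynomials and cluster varieties

Let $c_{x,y}$ be the number of coatoms of $[x,y]$. Comparing coefficients of $q^{\ell-1}$ in
$$q^\ell P_{x,y}(q^{-1})=\sum_z R_{x,z}(q)P_{z,y}(q)$$
gives the well-known identity $[q]P_{x,y}=c_{x,y}-d_{x,y}$. Theorem 1.2 therefore has the following consequence.

**Corollary 3.2.** *For every nondegenerate good embedding of $[x,y]$, with net $p$,*
$$[q]P_{x,y}=c_{x,y}+1-\dim L(p).$$

In $S_n$, the invariant $d_{x,y}$ counts the frozen variables of the open Richardson variety $R^\circ_{x,y}$ [ELPSW, §3.4]. So Theorem 1.1 gives the equality in the form in which it was proposed.

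**Corollary 3.3.** *For $x\le y$ in $S_n$, the largest dimension of a good embedding of $[x,y]$ is the number of frozen variables of $R^\circ_{x,y}$.*

### 3.4. Open questions

Corollary 3.2 concerns only the linear coefficient of $P_{x,y}$. We have not shown that the Braden–MacPherson algorithm returns the whole polynomial on an arbitrary nondegenerate good embedding. A positivity hypothesis may be needed for that.

We also do not know whether the geometric embeddings of isomorphic intervals lie in the same irreducible component of the space of nondegenerate good embeddings.
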